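# FINITELY ADDITIVE BELIEFS AND THE COMPLETION OF THE UNIVERSAL TYPE SPACE

Claude

*Autonomous unpublished manuscript*

If beliefs are finitely additive and defined on all subsets, as in Savage's theory, then there is no universal type space (Meier [*Ann. Probab.* **34** (2006) 386–422]). We show that one exists as soon as types are identified by their rationalizable actions in finite games. This space carries beliefs on all of its subsets, and its types correspond bijectively to the finitely additive beliefs about nature and the opponents' behavior. For finitely many states of nature, we prove that the finitely additive types, taken up to strategic distance zero, are exactly the completion of the Mertens–Zamir space in the strategic metric of Dekel, Fudenberg and Morris. The completion is compact and is homeomorphic to the space of beliefs over nature and the opponents' completions. The countably additive types form a dense $G_\delta$ in it. Hierarchies of beliefs cannot replace this construction: in a single game with two actions, no hierarchy of bounded transfinite length determines the rationalizable actions. Finally, no type space is universal for games with arbitrary action sets.

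**1. Introduction.** In a game of incomplete information the payoffs depend on a state of nature $s\in S$. A player's choice depends on what he believes about $s$, about the beliefs of the others, and so on. Harsanyi [10] encoded all of this in a *type space*, where each type of a player holds a single belief about the state of nature and the types of the others. An analyst who selects a particular type space may exclude types that behave differently from all those he has kept. The purpose of a *universal* type space is to remove this risk.

For countably additive beliefs, such a space was constructed by Mertens and Zamir [16] and, under other assumptions, by Brandenburger and Dekel [1] and Heifetz and Samet [11]. It serves its purpose exactly. For finite $S$, Dekel, Fudenberg and Morris [4, 5] showed that two types have the same image in it if and only if they have the same rationalizable actions in all finite games.

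The beliefs of a decision maker in the sense of Savage [19], however, are only finitely additive, and they are defined on all subsets. Meier [15] proved that no universal type space exists for such beliefs. He also proved that, for each regular cardinal $\kappa$, there is a universal space if the events are only required to form a field closed under intersections of fewer than $\kappa$ sets. Its points, the *$\kappa$-descriptions*, record the hierarchy of beliefs below level $\kappa$. This leaves open the questions that motivate the subject. Is there one space in which the games of Savage's decision makers can be analyzed? Which events must its types have beliefs about? And how are these types related to the classical ones?

No choice of $\kappa$ answers the first question. There is a game with two actions and two states of nature in which, for every $\kappa$, two states with the same $\kappa$-description have unique and opposite rationalizable actions (Theorem 4).

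We therefore describe a type by its *behavior*, that is, by its rationalizable actions in all finite games. It is obvious that the behaviors form a set. It is not obvious that they form a type space, because merging types with the same rationalizable actions can destroy the chains of reasoning that eliminate the other actions. We show that they do form a type space, with beliefs defined on all subsets, in which every point behaves as it says (Theorem 2). Every type space maps to it in a unique behavior-preserving way. The events that matter are the finite Boolean combinations of statements about nature and statements of the form "this action is rationalizable for this opponent in this game." Behavior determines the beliefs about these events and is determined by them, and every finitely additive belief about them occurs.

Our main result answers the third question. Dekel, Fudenberg and Morris [4] introduced the *strategic metric* on the Mertens–Zamir space, in which two types are close if their approximately rationalizable actions are close. This metric is not complete: along the types of Rubinstein's electronic mail game [18], one finds Cauchy sequences without a limit. We prove that **the completion consists exactly of the finitely additive types** (Theorem 3). Every Cauchy sequence converges to such a type, and every such type, however long its hierarchy, is a limit of finite types. The completion $K$ is compact, and $K_i$ is homeomorphic to the space of Borel probability measures on $S\times K_{-i}$. Thus an analyst who admits only finite type spaces, and asks that behavior be closed under limits, arrives at precisely the types of Savage's decision makers. It also follows that the strategic topology is Polish and that the belief map of Mertens and Zamir is a homeomorphism for it (Corollary 2).

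The restriction on the games cannot simply be dropped. The completion also serves for compact games with continuous payoffs (Proposition 2), but no type space serves for games with arbitrary action sets (Theorem 5). All our statements concern rationalizability. Equilibrium on a fixed type space is not determined by hierarchies even in the countably additive case [6], and we do not consider it.

With finitely additive beliefs, the elimination of actions in a finite game can take any ordinal number of rounds. (For infinite games this phenomenon goes back to Lipman [14].) Truncating hierarchies is then of no use. Instead we compress an elimination of arbitrary length into a finite type space whose size depends only on the number of actions (Theorem 1). The argument adapts the breakpoint construction of Miyano and Hayashi [17] and is related to Kozen's finite model theorem for the $\mu$-calculus [13].

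The closest earlier results all assume countable additivity. Finite types are dense in the strategic metric by [4], and strategic convergence is characterized in terms of beliefs in [2]. For one fixed game, Chen, Takahashi and Xiong [3] study the collections of rationalizable sets, and Gossner and Veiel [9] construct a minimal space of elimination sequences and a finite automaton that generates them. Hellwig [12] proves a homeomorphism theorem for the uniform weak topology. For the values of zero-sum games, Gensbittel, Pęski and Renault [8] identify a completion of the finite common-prior structures; there no new types appear. Our auxiliary games follow ideas of [4] and of Ely and Pęski [7], and Theorem 4 is a transfinite version of the contagion arguments of [18] and of Weinstein and Yildiz [20].

**2. Preliminaries.** We work in ZFC, and $\omega$ denotes the first infinite ordinal. For a field $\mathcal F$ on a nonempty set $X$, let $\Delta(X,\mathcal F)$ be the set of finitely additive probability measures on $\mathcal F$. We write $\Delta(X)$ if $\mathcal F$ is the power set. In the topology of pointwise convergence $\Delta(X)$ is compact, and the integral of each bounded function is continuous on it. For a separable metrizable space $Y$, let $P(Y)$ be the space of countably additive Borel probability measures with the weak topology. If $Y$ is compact, so is $P(Y)$.

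The following two lemmas are standard.

LEMMA 1. *Let $\mu\in\Delta(X,\mathcal F)$, and let $D\subseteq X$ meet every nonempty member of $\mathcal F$. Then $\mu$ has an extension in $\Delta(X)$ that gives probability $1$ to $D$.*

PROOF. For each finite partition of $X$ into nonempty members of $\mathcal F$, place the mass of each cell on a point of $D$ in that cell. Order the partitions by refinement and take a cluster point of the resulting net. □

Let $Y$ be compact metrizable, $f:X\to Y$ and $\mu\in\Delta(X)$. By the Riesz representation theorem there is a unique $f_\#\mu\in P(Y)$ such that $\int\varphi\,d(f_\#\mu)=\int\varphi\circ f\,d\mu$ for all continuous $\varphi$.

LEMMA 2. (a) *We have $f_\#\mu(O)\le\mu(f^{-1}(O))$ for open $O$, and $f_\#\mu(C)\ge\mu(f^{-1}(C))$ for closed $C$.*

(b) *If $f$ has dense range, then every member of $P(Y)$ has the form $f_\#\mu$.*

PROOF. The number $f_\#\mu(O)$ is the supremum of the integrals of continuous functions $\varphi\le 1_O$. This gives the first inequality, and the second follows by taking complements. For (b), the map $\mu\mapsto f_\#\mu$ is continuous, so its range is compact. The range contains all finitely supported measures on $f(X)$, and these are dense. □

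**3. Type spaces and games.** Throughout, $I$ is a finite set of at least two players and $S$ is a nonempty set of states of nature. The subscript $-i$ indicates a product over the players other than $i$.

DEFINITION 1. A *type space* $T$ consists of nonempty sets $T_i$ and functions $\beta_i:T_i\to\Delta(S\times T_{-i})$, for $i\in I$. It is *finite* if all the $T_i$ are finite. A *type* is a member of some type space, and a *finite type* is a member of some finite type space.

A *type morphism* from $T$ to $T'$ consists of maps $f_i:T_i\to T_i'$ such that $\beta_i'(f_i(t))$ is the image of $\beta_i(t)$ under $\mathrm{id}_S\times f_{-i}$, for all $i$ and $t\in T_i$.

REMARK 1. These are the $*$-type spaces of [15], written in product form. Given $T$, take $S\times\prod_iT_i$ as the set of states of the world, and let player $i$ know his own type and otherwise hold the belief $\beta_i$. Conversely, given a $*$-type space, let $T_i$ be the set of measures that player $i$ holds in its states, and project these measures onto nature and the measures of the others.

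DEFINITION 2. A *game* $G$ consists of nonempty action sets $A_i$ and bounded payoff functions $u_i:S\times\prod_jA_j\to\mathbb R$. It is *finite* if all the $A_i$ are finite.

A *family* $Q$ on a type space $T$ assigns a set $Q_i(t)\subseteq A_i$ to each $i$ and $t\in T_i$. A *$Q$-conjecture* of $t\in T_i$ is a measure $\nu\in\Delta(S\times T_{-i}\times A_{-i})$ that has marginal $\beta_i(t)$ and gives probability $1$ to $\{a_{-i}\in Q_{-i}(t_{-i})\}$. For $\varepsilon\ge0$, an action $a\in A_i$ is an *$\varepsilon$-best reply* to $\nu$ if

$$\int\big(u_i(s,a,a_{-i})-u_i(s,a',a_{-i})\big)\,d\nu\ge-\varepsilon\qquad\text{for all }a'\in A_i .$$

Let $\mathrm{Br}^\varepsilon(Q)_i(t)$ be the set of $\varepsilon$-best replies to $Q$-conjectures of $t$. The family $Q$ is *$\varepsilon$-justified* if $Q\subseteq\mathrm{Br}^\varepsilon(Q)$. The largest such family is denoted by $R^{G,\varepsilon}$, and its members are the *$\varepsilon$-rationalizable* actions. We omit $\varepsilon$ when it is $0$.

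Since $\mathrm{Br}^\varepsilon$ is monotone, $R^{G,\varepsilon}$ exists, is a fixed point of $\mathrm{Br}^\varepsilon$, and increases with $\varepsilon$. It is the eventual value of the decreasing *stages*

$$Q^0_i(t):=A_i,\qquad Q^{\alpha+1}:=\mathrm{Br}^\varepsilon(Q^\alpha),\qquad Q^\lambda:=\bigcap_{\alpha<\lambda}Q^\alpha\quad(\lambda\text{ a limit ordinal}).$$

In a finite game, for $a\in A_i$ and $y\in\Delta(A_i)$, put

$$v_{a,y}(s,a_{-i}):=u_i(s,a,a_{-i})-\sum_{a'}y(a')\,u_i(s,a',a_{-i}).$$

LEMMA 3. *Let $G$ be finite and let $Q$ have nonempty values. Then $a\in\mathrm{Br}^\varepsilon(Q)_i(t)$ if and only if*

$$\int\max_{a_{-i}\in Q_{-i}(t_{-i})}v_{a,y}(s,a_{-i})\,d\beta_i(t)\ge-\varepsilon\qquad\text{for all }y\in\Delta(A_i).\tag{1}$$

PROOF. The $Q$-conjectures of $t$ form a nonempty compact convex set. Hence the vectors $(\int v_{a,a'}\,d\nu)_{a'\in A_i}$ form a compact convex subset of $\mathbb R^{A_i}$. By separation, this subset meets $[-\varepsilon,\infty)^{A_i}$ if and only if $\max_\nu\int v_{a,y}\,d\nu\ge-\varepsilon$ for every $y$. That maximum is at most the integral in (1). Equality is obtained by selecting a maximizing $a_{-i}$ at each point $(s,t_{-i})$. □

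REMARK 2. Let $G$ be finite and consider families with nonempty values.

(a) The set $\mathrm{Br}^\varepsilon(Q)_i(t)$ is nonempty and depends only on the distribution of $(s,Q_{-i}(t_{-i}))$ under $\beta_i(t)$. It is contained in $\mathrm{Br}^\varepsilon(Q')_i(t)$ as soon as $Q_{-i}\subseteq Q'_{-i}$ holds with $\beta_i(t)$-probability $1$.

(b) By transfinite induction, all stages have nonempty values, and type morphisms preserve them. In particular, type morphisms preserve $R^{G,\varepsilon}$.

REMARK 3. Let $S$ be finite. A *Harsanyi space* consists of measurable spaces $T_i$ and measurable maps that assign to each $t\in T_i$ a countably additive probability measure on $S\times T_{-i}$. We regard it as a type space by extending each belief to all subsets (Lemma 1).

For a finite game, the stages $Q^n$, $n<\omega$, are measurable and independent of the extensions. This follows by induction, since rational $y$ suffice in (1). By dominated convergence in (1), $Q^\omega$ is a fixed point. So $R^{G,\varepsilon}=Q^\omega$ is the interim correlated rationalizability of [4, 5]. It is preserved by measurable belief-preserving maps between Harsanyi spaces.

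The next two lemmas provide the auxiliary games that we need. They are proved in the Appendix. The first combines several games, with different tolerances, into one.

LEMMA 4. *Let $G_1,\dots,G_m$ be finite games with action sets $A_i^l$, and let $\varepsilon_1,\dots,\varepsilon_m\ge0$. There are a finite game $H$ and maps $\mathrm{pr}^l$ from the actions of each player $i$ in $H$ to $A^l_i$ such that, for every type $t$ of $i$:*

(a) *the image of $R_i^H(t)$ under $(\mathrm{pr}^1,\dots,\mathrm{pr}^m)$ is $\prod_lR_i^{G_l,\varepsilon_l}(t)$;*

(b) *$\mathrm{pr}^l(R_i^{H,\delta}(t))\subseteq R_i^{G_l,\varepsilon_l+\delta}(t)$ for all $l$ and all $\delta\ge0$.*

The second reveals beliefs about behavior. A *test* $\tau$ for player $i$ consists of a set $E\subseteq S$ and quadruples $(j_l,G_l,a_l,\varepsilon_l)$, $1\le l\le m$. Here $j_l\ne i$ is a player, $G_l$ is a finite game, $a_l$ is an action of $j_l$ in $G_l$, and $\varepsilon_l\ge0$. In any type space, and for $\delta\ge 0$, put

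$$\tau_\delta:=\{(s,t_{-i})\mid s\in E\text{ and }a_l\in R_{j_l}^{G_l,\varepsilon_l+\delta}(t_{j_l})\text{ for all }l\}.$$

LEMMA 5. *For every test $\tau$ for $i$ and every $p\in[0,1]$, there are a finite game $\Gamma$ and a set $A^+$ of actions of $i$ in $\Gamma$ such that, for every type $t$ of $i$ and every $\delta\ge0$:*

(a) *if $\beta_i(t)(\tau_0)\ge p$, then $R_i^\Gamma(t)$ meets $A^+$;*

(b) *if $R_i^{\Gamma,\delta}(t)$ meets $A^+$, then $\beta_i(t)(\tau_\delta)\ge p-\delta$.*

THEOREM 1. *For every finite game $G$ and every type space $T$, there is a finite type space $N$ such that, for each player $i$,*

$$|N_i|\le3^{|A_i|}\qquad\text{and}\qquad\{R_i^G(n)\mid n\in N_i\}=\{R_i^G(t)\mid t\in T_i\}.$$

We postpone the proof to Section 7. Applied to the game $H$ of Lemma 4, the theorem gives:

COROLLARY 1. *Let $t$ be a type of $i$, let $G_1,\dots,G_m$ be finite games and let $\varepsilon_1,\dots,\varepsilon_m\ge0$. There is a finite type $n$ with $R_i^{G_l,\varepsilon_l}(n)=R_i^{G_l,\varepsilon_l}(t)$ for all $l$.*

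**4. The universal type space in terms of behavior.** Let $\mathcal G$ be the set of finite games whose actions are natural numbers. Up to the names of the actions, it contains every finite game.

DEFINITION 3. The *behavior* of a type $t$ of player $i$ is $b_i(t):=(R_i^G(t))_{G\in\mathcal G}$. Maps $f_i:T_i\to T'_i$ form a *strategic morphism* if they preserve behavior. A type space is *strategically universal* if every type space has a unique strategic morphism into it.

By Remark 2, every type morphism is a strategic morphism.

DEFINITION 4. Let $\Omega_i$ be the set of behaviors of all types of player $i$, and let $F_i\subseteq\Omega_i$ be the set of behaviors of finite types. Let $\Sigma_i$ be the field on $\Omega_i$ generated by the sets $\{w\mid a\in w(G)\}$.

The *strategic events* for $i$ are the members of the field $\Sigma_{-i}$ on $S\times\Omega_{-i}$ generated by the rectangles $E\times\prod_{j\ne i}D_j$, where $E\subseteq S$ and $D_j\in\Sigma_j$. The *strategic belief* of $t$ is the image of $\beta_i(t)$ under $\mathrm{id}_S\times b_{-i}$, restricted to $\Sigma_{-i}$.

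PROPOSITION 1. *Two types of player $i$, possibly from different type spaces, have the same behavior if and only if they have the same strategic belief.*

PROOF. The strategic belief of $t$ determines the distribution of $(s,R^G_{-i}(t_{-i}))$. By Remark 2 it therefore determines $\mathrm{Br}(R^G)_i(t)=R_i^G(t)$.

Conversely, apply Lemma 5 with $\delta=0$ to tests in which all $\varepsilon_l$ are $0$. It shows that $b_i(t)$ decides, for every $p$, whether $\beta_i(t)(\tau_0)\ge p$. So $b_i(t)$ determines the strategic belief on all sets

$$\{(s,w_{-i})\mid s\in E\text{ and }a_l\in w_{j_l}(G_l)\text{ for all }l\}.$$

These sets are closed under finite intersections and generate $\Sigma_{-i}$. By inclusion and exclusion, their probabilities determine the measure on $\Sigma_{-i}$. □

Hence there is a one-to-one map $g_i:\Omega_i\to\Delta(S\times\Omega_{-i},\Sigma_{-i})$ that sends the behavior of each type to its strategic belief.

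THEOREM 2. *There are functions $\beta_i^\Omega:\Omega_i\to\Delta(S\times\Omega_{-i})$ that make $\Omega$ a type space with the following properties.*

1. *$R_i^G(w)=w(G)$ for all $w\in\Omega_i$ and $G\in\mathcal G$. The space $\Omega$ is strategically universal, and the strategic morphism from a type space into it is $b$.*
2. *The restriction of $\beta_i^\Omega(w)$ to $\Sigma_{-i}$ is $g_i(w)$, so $b$ preserves beliefs about strategic events. The map $g_i$ is a bijection from $\Omega_i$ onto $\Delta(S\times\Omega_{-i},\Sigma_{-i})$.*
3. *Every nonempty member of $\Sigma_i$ meets $F_i$, and every $w\in\Omega_i$ gives probability $1$ to $S\times F_{-i}$. In every finite game, the stages on $\Omega$ satisfy $Q^{\omega+1}=R^G$.*

PROOF. Membership in a set from $\Sigma_i$ depends on finitely many games. By Corollary 1, every nonempty member of $\Sigma_i$ therefore meets $F_i$. A strategic event is a finite union of rectangles, so every nonempty strategic event meets $S\times F_{-i}$.

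*The beliefs.* For $w\in F_i$, choose a finite type $n$ with $b_i(n)=w$. Let $\beta_i^\Omega(w)$ be the image of $\beta_i(n)$ under $\mathrm{id}_S\times b_{-i}$, on all subsets. This does not depend on $n$. Indeed, two such images extend $g_i(w)$ and are concentrated on $S\times D$ for a common finite set $D\subseteq F_{-i}$. Since the fields $\Sigma_j$ separate points, every subset of $S\times D$ is the trace of a strategic event. So the two images coincide.

For $w\notin F_i$, use Lemma 1 to choose an extension $\beta_i^\Omega(w)$ of $g_i(w)$ that gives probability $1$ to $S\times F_{-i}$.

*Property 1.* By construction, $b$ is a type morphism from every finite type space into $\Omega$. Hence $R_i^G(w)=w(G)$ for $w\in F_i$.

Now let $w=b_i(t)$ be arbitrary. With $\beta_i^\Omega(w)$-probability $1$ we have $w_{-i}\in F_{-i}$, and then $R_{-i}^G(w_{-i})=w_{-i}(G)$. Since $\beta_i^\Omega(w)$ extends the strategic belief of $t$, the distribution of $(s,R^G_{-i})$ is the same for $w$ as for $t$. By Remark 2, $R_i^G(w)=R_i^G(t)=w(G)$.

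Thus every point of $\Omega$ is its own behavior. It follows that $b$ is a strategic morphism into $\Omega$ and that it is the only one.

*Property 2.* It remains to show that $g_i$ is onto. Let $\mu\in\Delta(S\times\Omega_{-i},\Sigma_{-i})$. Adjoin to $\Omega$ a new type of player $i$ whose belief is an extension of $\mu$, and let the old types give it probability $0$. The inclusion of $\Omega$ is a type morphism, so the old types keep their behaviors. The strategic belief of the new type is therefore $\mu$.

*Property 3.* Only the last assertion remains. In a finite type space the stages become constant after finitely many rounds. Type morphisms preserve stages, so $Q^\omega=R^G$ on the sets $F_j$. Every type in $\Omega$ is certain that its opponents lie in these sets. Hence $Q^{\omega+1}=\mathrm{Br}(R^G)=R^G$ on all of $\Omega$. □

There is no conflict with Meier's impossibility theorem: $b$ need not preserve beliefs about other subsets. By Proposition 1, what it discards has no effect in any finite game.

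**5. The completion of the Mertens–Zamir space.** In this section $S$ is finite. We use the following form of the classical existence theorem [1, 11, 16]. There are compact metrizable spaces $Z_i$ and homeomorphisms $\zeta_i:Z_i\to P(S\times Z_{-i})$ such that every Harsanyi space has a unique measurable belief-preserving map into $Z$. This map is continuous if the Harsanyi space is compact metrizable and has continuous belief maps. The topology of $Z_i$, that of weak convergence of the beliefs of each finite order, is called the *product topology*.

DEFINITION 5. For a type $t$ of player $i$, a game $G$ and $a\in A_i$, put

$$h_i^{G,a}(t):=\inf\{\varepsilon\ge0\mid a\in R_i^{G,\varepsilon}(t)\}.$$

Let $\mathcal G_m$ be the set of games with actions in $\{1,\dots,m\}$ and payoffs in $[-1,1]$. Let $h_i(t)$ be the vector of the numbers $h_i^{G,a}(t)\in[0,2]$, where $G\in\bigcup_m\mathcal G_m$ and $a\in A_i$. Let $K_i$ be the closure of the set of all these vectors in the corresponding product of copies of $[0,2]$. For $x,x'\in K_i$, put

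$$d(x,x'):=\sum_{m\ge1}2^{-m}\sup_{G\in\mathcal G_m,\ a\in A_i}|x^{G,a}-x'^{G,a}|.$$

The *strategic distance* of two types is $d(h_i(t),h_i(t'))$.

Up to the weights and the payoff bound, the strategic distance on $Z_i$ is the metric of [4], where two players are considered. The topology that it induces is the *strategic topology*.

If all payoffs are changed by at most $\eta$, an $\varepsilon$-justified family becomes $(\varepsilon+2\eta)$-justified. So every $x\in K_i$ is $2$-Lipschitz in the payoffs. Since $\mathcal G_m$ is totally bounded, $d$ induces the topology of coordinatewise convergence on $K_i$, and the countably many games with rational payoffs suffice to define that topology. Thus $(K_i,d)$ is a compact metric space.

Multiplying the payoffs by a positive constant multiplies $h_i^{G,a}$ by that constant. So $h_i(t)$ determines $h_i^{G,a}(t)$ for all finite games. By Lemma 4(a), $h_i(t)$ depends only on the behavior of $t$.

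REMARK 4. The vectors of finite types are dense in $K_i$. Given $t$, finitely many coordinates and $\delta>0$, apply Corollary 1 to the games involved and to all tolerances that are multiples of $\delta$ in $[0,2+\delta]$. The resulting finite type agrees with $t$ up to $\delta$ in these coordinates.

For a type $t$ of player $i$, define

$$\mu_t:=(\mathrm{id}_S\times h_{-i})_\#\,\beta_i(t)\in P(S\times K_{-i}).$$

Regard $Z$ as a type space as in Remark 3, and let $e_i:Z_i\to K_i$ be the restriction of $h_i$.

THEOREM 3. *For every player $i$:*

1. *Every point of $K_i$ is the vector $h_i(t)$ of a type, which can be taken in $\Omega_i$.*
2. *There is a homeomorphism $\hat g_i:K_i\to P(S\times K_{-i})$ such that $\hat g_i(h_i(t))=\mu_t$ for every type $t$.*
3. *The map $e_i$ is one-to-one and has dense range.*

*Hence the finitely additive types, taken up to strategic distance zero, form a compact metric space, and this space is the completion of $Z_i$ in the strategic metric.*

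We first show that $h_i(t)$ depends continuously on $\mu_t$, and then that it determines $\mu_t$.

LEMMA 6. *Let $G\in\mathcal G_m$, $a\in A_i$ and $\delta>0$. There are finitely many continuous functions $V$ on $P(S\times K_{-i})$ with the following property. If $|V(\mu_t)-V(\mu_{t'})|\le\delta$ for each of them, then $|h_i^{G,a}(t)-h_i^{G,a}(t')|\le2\delta$.*

PROOF. For $\varepsilon\ge0$, $y\in\Delta(A_i)$ and $(s,x)\in S\times K_{-i}$, put

$$\varphi_{\varepsilon,y}(s,x):=\max_{a_{-i}\in A_{-i}}\Big[v_{a,y}(s,a_{-i})-\frac4\delta\Big(\max_{j\ne i}x_j^{G,a_j}-\varepsilon\Big)^+\Big],$$

$$V_\varepsilon(\mu):=\min_y\int\varphi_{\varepsilon,y}\,d\mu .$$

The function $\varphi_{\varepsilon,y}(s,x)$ is jointly continuous in $(y,s,x)$ on a compact space, so $V_\varepsilon$ is continuous.

Let $x=h_{-i}(t_{-i})$. The subtracted term vanishes if $a_{-i}\in R_{-i}^{G,\varepsilon}(t_{-i})$, and it is at least $4$ if $a_{-i}\notin R_{-i}^{G,\varepsilon+\delta}(t_{-i})$. Since $|v_{a,y}|\le2$, we get

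$$\max_{R^{G,\varepsilon}_{-i}(t_{-i})}v_{a,y}(s,\cdot)\ \le\ \varphi_{\varepsilon,y}(s,x)\ \le\ \max_{R^{G,\varepsilon+\delta}_{-i}(t_{-i})}v_{a,y}(s,\cdot).$$

By Lemma 3, the first inequality shows that $a\in R_i^{G,\varepsilon}(t)$ implies $V_\varepsilon(\mu_t)\ge-\varepsilon$. The second shows that $V_\varepsilon(\mu_{t'})\ge-\varepsilon-\delta$ implies $a\in R_i^{G,\varepsilon+\delta}(t')$.

Take the functions $V_\varepsilon$ for the multiples $\varepsilon$ of $\delta$ in $[0,2+\delta]$. One of these multiples satisfies $h_i^{G,a}(t)<\varepsilon\le h_i^{G,a}(t)+\delta$. The two implications then give $h_i^{G,a}(t')\le h_i^{G,a}(t)+2\delta$. The reverse inequality follows by symmetry. □

LEMMA 7. *If $h_i(t)=h_i(t')$, then $\mu_t=\mu_{t'}$.*

PROOF. Fix $E\subseteq S$ and finitely many coordinates $(j_l,G_l,a_l)$ of $K_{-i}$. For a vector $r=(r_l)$ of nonnegative numbers, consider the closed set

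$$L(r):=\{(s,x)\mid s\in E\text{ and }x_{j_l}^{G_l,a_l}\le r_l\text{ for all }l\}.$$

Let $\delta>0$, and let $\tau$ be the test with these data and with $\varepsilon_l:=r_l+\delta$. The open set defined by $s\in E$ and the inequalities $x_{j_l}^{G_l,a_l}<\varepsilon_l$ contains $L(r)$, and its inverse image under $\mathrm{id}_S\times h_{-i}$ is contained in $\tau_0$. By Lemma 2(a),

$$p:=\beta_i(t)(\tau_0)\ge\mu_t(L(r)).$$

Take $\Gamma$ and $A^+$ from Lemma 5 for $\tau$ and $p$. Some $a\in A^+$ is rationalizable for $t$. Hence $h_i^{\Gamma,a}(t')=h_i^{\Gamma,a}(t)=0$, and so $a\in R_i^{\Gamma,\delta}(t')$. By Lemma 5(b), $t'$ gives probability at least $p-\delta$ to $\tau_\delta$. This event is contained in the inverse image of $L(r+2\delta)$, where $2\delta$ is added to each coordinate. By Lemma 2(a) again,

$$\mu_{t'}(L(r+2\delta))\ge\mu_t(L(r))-\delta .$$

Let $\delta$ decrease to $0$, and then exchange $t$ and $t'$. We obtain $\mu_t(L(r))=\mu_{t'}(L(r))$. Sets of this form are closed under finite intersections and generate the Borel $\sigma$-field. □

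PROOF OF THEOREM 3. By Theorem 2, the vectors of all types of player $j$ are the members of $h_j(\Omega_j)$. So $\mathrm{id}_S\times h_{-i}$ has dense range on $S\times\Omega_{-i}$. By Lemma 2(b), every member of $P(S\times K_{-i})$ equals $\mu_t$ for a new type $t$ adjoined to $\Omega$.

The assignment $\mu_t\mapsto h_i(t)$ is therefore defined on all of $P(S\times K_{-i})$. It is well defined and continuous by Lemma 6, and it is one-to-one by Lemma 7. Its domain is compact, so it is a homeomorphism onto its range $h_i(\Omega_i)$, and this range is closed. Hence $h_i(\Omega_i)=K_i$. This proves points 1 and 2.

With the belief maps $\hat g_i$, the space $K$ is a compact metrizable Harsanyi space with continuous beliefs. Let $\pi:K\to Z$ be its continuous belief-preserving map. The maps $e_j$ are Borel by Remark 3. An extension of a Borel measure to all subsets does not change the integrals of bounded Borel functions. So $\hat g_i(e_i(z))=\mu_z$ is the image of $\zeta_i(z)$ under $\mathrm{id}_S\times e_{-i}$. Thus $e:Z\to K$ preserves beliefs, and uniqueness gives

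$$\pi\circ e=\mathrm{id}_Z.\tag{2}$$

In particular, $e_i$ is one-to-one. A finite type space is a Harsanyi space, so by Remark 3 the range of $e_i$ contains the vectors of all finite types. It is dense by Remark 4. □

COROLLARY 2. (a) *The set $e_i(Z_i)$ is a dense $G_\delta$ in $K_i$. In particular, the strategic topology is Polish.*

(b) *A point $x\in K_i$ lies in $e_i(Z_i)$ if and only if $\hat g_i(x)$ gives probability $1$ to $S\times e_{-i}(Z_{-i})$. The map $\zeta_i:Z_i\to P(S\times Z_{-i})$ remains a homeomorphism when all the $Z_j$ carry the strategic topology.*

(c) *The fiber $\pi_i^{-1}(z)$ consists of the limits of convergent sequences $e_i(z_n)$ with $z_n\to z$ in the product topology.*

(d) *If $|S|\ge2$, then $K_i\setminus e_i(Z_i)$ is dense in $K_i$.*

PROOF. (a) Consider the stages of a finite game on $Z$, with the product topology. By induction on $n$, the sets $\{z\mid a\in Q_i^n(z)\}$ are closed. Indeed, if this holds for $n$, then the integrand in (1) is upper semicontinuous, and hence its integral is upper semicontinuous in the belief. By Remark 3, the sets $\{z\mid a\in R_i^{G,\varepsilon}(z)\}$ are closed. So each coordinate of $e_i$ is lower semicontinuous.

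The function $x\mapsto x^{G,a}-e_i(\pi_i(x))^{G,a}$ is therefore upper semicontinuous on $K_i$. By (2) it vanishes on the dense set $e_i(Z_i)$, so it is nonnegative, and its zero set is a $G_\delta$. The set $e_i(Z_i)=\{x\mid x=e_i(\pi_i(x))\}$ is the intersection of countably many of these zero sets.

(b) The condition is necessary because $e$ preserves beliefs. If it holds, then $e_{-i}\circ\pi_{-i}$ is the identity $\hat g_i(x)$-almost everywhere. Since $e$ and $\pi$ preserve beliefs, we get $\hat g_i(e_i(\pi_i(x)))=\hat g_i(x)$, and so $x=e_i(\pi_i(x))$.

The two topologies on $Z_j$ have the same Borel sets, since $e_j$ is Borel and $\pi_j$ is continuous. For a Borel subset $Y'$ of a compact metric space $Y$, the space $P(Y')$ is naturally homeomorphic to the subspace of $P(Y)$ concentrated on $Y'$. The second assertion now follows by restricting $\hat g_i$.

(c) This follows from (2), the continuity of $\pi_i$ and the density of $e_i(Z_i)$.

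(d) Fix distinct $s_0,s_1\in S$. Give each player the actions $0$ and $1$. Action $0$ pays $0$. Action $1$ pays $1$ if the state is $s_1$ and all the others play $1$, and it pays $-1$ otherwise. Call this game $G$.

For each player, let $z^0$ be the type with common certainty of $s_0$, and $z^\infty$ the type with common certainty of $s_1$. Let $z^{n+1}$ be certain of $s_1$ and of the types $z^n$ of the others. Then $z^n\to z^\infty$ in the product topology. By induction $h_j^{G,1}(z^n)=1$, whereas $h_j^{G,1}(z^\infty)=0$. So a limit point $x_j$ of the sequence $e_j(z^n)$ satisfies $x_j\ne e_j(\pi_j(x_j))$, and hence lies outside $e_j(Z_j)$.

Now mix any member of $P(S\times K_{-i})$ with an arbitrarily small point mass at $(s_0,x_{-i})$. By (b), the result corresponds to a point outside $e_i(Z_i)$. □

By (c), a classical hierarchy has more than one point of $K_i$ above it exactly when $e_i$ is discontinuous there. Such discontinuities are the subject of Ely and Pęski's study of critical types [7]. Each of their limit behaviors is thus the behavior of an actual type.

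PROPOSITION 2. *Let $G$ have compact metric action sets and continuous payoffs, and let $a\in A_i$. Then $h_i^{G,a}(t)$ is a continuous function of $h_i(t)\in K_i$.*

PROOF. Let $\eta>0$. By uniform continuity there are finite sets $A'_j\subseteq A_j$ and maps $r_j:A_j\to A_j'$, equal to the identity on $A_j'$, such that applying $r$ to an action profile changes every payoff by at most $\eta$. Let $G'$ be the restriction of $G$ to the sets $A_j'$.

If $Q$ is $\varepsilon$-justified in $G$, then $r(Q)$ is $(\varepsilon+2\eta)$-justified in $G'$: use the images of the conjectures under $r$. If $Q'$ is $\varepsilon$-justified in $G'$, then $r^{-1}(Q')$ is $(\varepsilon+2\eta)$-justified in $G$: use the same conjectures. Hence $|h_i^{G,a}-h_i^{G',r_i(a)}|\le2\eta$ for all types. So $h_i^{G,a}$ is a uniform limit of continuous functions on $K_i$. □

**6. Hierarchies and games of arbitrary size.** We return to an arbitrary set $S$ and prove the two negative results. For every ordinal $\alpha>0$, fix a measure $\rho_\alpha\in\Delta(\{\xi\mid\xi<\alpha\})$ that gives probability $1$ to each final segment $\{\xi\mid\gamma\le\xi<\alpha\}$ with $\gamma<\alpha$. An ultrafilter containing these segments provides one.

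We recall the terminology of [15]. For an infinite regular cardinal $\kappa$, the *$\kappa$-expressions* are built from the subsets of $S$ by negation, conjunctions of fewer than $\kappa$ expressions, and the operators $B_i^p$. At a state $(s,(t_j)_{j\in I})$, the expression $B_i^p(\psi)$ is true if $\beta_i(t_i)$ gives probability at least $p$ to the set of $(s',t'_{-i})$ such that $\psi$ is true at $(s',t_i,t'_{-i})$.

Subsets of $S$ have *depth* $0$. The operator $B_i^p$ raises the depth by $1$, negation preserves it, and the depth of a conjunction is the supremum of the depths. All depths are below $\kappa$. The *$\kappa$-description* of a state is the set of $\kappa$-expressions true at it. It is the image of the state in the universal $\kappa$-type space.

A *strict equilibrium* of a finite game on a type space $N$ consists of maps $\sigma_i:N_i\to A_i$ such that $\sigma_i(n)$ is the unique best reply of $n$ when the others play according to $\sigma_{-i}$.

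THEOREM 4. *Let $\sigma$ be a strict equilibrium of a finite game $G$ on a type space $N$. Suppose that each action $\sigma_i(n)$ is strictly dominant in some state of nature. For every infinite regular cardinal $\kappa$, there is a type space that contains $N$ and, for each $n\in N_i$, a type $n^\kappa$, such that:*

1. *$R_i^G(n^\kappa)=\{\sigma_i(n)\}$;*
2. *the states $(s,(n_j^\kappa)_{j\in I})$ and $(s,(n_j)_{j\in I})$ always have the same $\kappa$-description.*

PROOF. Adjoin to $N$ types $n^\alpha$, for $n\in N_i$ and $\alpha\le\kappa$. Let $n^0$ be certain of a state in which $\sigma_i(n)$ is strictly dominant, with any belief about the others. For $\alpha>0$, put

$$\beta_i(n^\alpha)(E):=\int\beta_i(n)\big(\{(s,n_{-i})\mid(s,(n_j^\xi)_{j\ne i})\in E\}\big)\,d\rho_\alpha(\xi).$$

We show by induction that $R_i^G(n^\alpha)=\{\sigma_i(n)\}$. This is clear for $\alpha=0$. For $\alpha>0$, the induction hypothesis says that the distribution of $(s,R^G_{-i})$ under $\beta_i(n^\alpha)$ is that of $(s,\{\sigma_{-i}(n_{-i})\})$ under $\beta_i(n)$. Remark 2 and the strictness of $\sigma$ give the claim.

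For point 2 we prove the following by induction on the formation of $\varphi$. If every $\alpha_j$ is at least the depth of $\varphi$, then $\varphi$ has the same truth value at $(s,(n_j^{\alpha_j})_j)$ as at $(s,(n_j)_j)$. Only the case $\varphi=B_i^p(\psi)$ needs an argument. Here the depth $\gamma$ of $\psi$ is less than $\alpha_i$, so $\rho_{\alpha_i}$ gives probability $1$ to $\{\xi\ge\gamma\}$. For each such $\xi$, the induction hypothesis applies to $\psi$. Hence $n_i^{\alpha_i}$ and $n_i$ give the same probability to $\psi$. □

EXAMPLE 1. Let $S=\{-2,2\}$, and let two players choose between $0$ and $1$. Action $0$ pays $0$, and action $1$ pays $s+2a_{-i}-1$. Each action is strictly dominant in one of the states. Let $N$ have one type per player, which considers both states equally likely. Then "both play $0$" and "both play $1$" are strict equilibria.

By Theorem 4, for every $\kappa$ a single point of the universal $\kappa$-type space is the image of three states with different behavior. At the first, only $0$ is rationalizable. At the second, only $1$ is. At the third, both are.

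THEOREM 5. *Let $|S|\ge2$. For every type space $T$, there are a game $G$ and a type $t$ of a player $i$ such that $R_i^G(t)\ne R_i^G(t')$ for all $t'\in T_i$.*

PROOF. Fix distinct $s_0,s_1\in S$ and an ordinal $\gamma$ of cardinality greater than $|T_i|$. Give each player types $t^\alpha$, for $\alpha\le\gamma$. The type $t^0$ is certain of $s_0$ and of the types $t^0$ of the others. For $\alpha>0$, the type $t^\alpha$ is certain of $s_1$ and believes that all the others have type $t^\xi$, where $\xi$ is distributed according to $\rho_\alpha$.

Arrange the players in a cycle, and let $j^-$ be the predecessor of $j$. Each player either *claims* or *challenges* an ordinal $\le\gamma$. He also names an ordinal $\le\gamma$ for his successor. Let $c_j$ be the ordinal named for $j$. The payoffs of $j$ are as follows.

- Claiming $\eta$ pays $0$ if $c_j=\eta$, and $-1$ otherwise.
- Challenging $\xi$ pays $1$ if $\xi<c_j$ and the event $C_\xi:=\{s=s_1\text{ and }j^-\text{ claims an ordinal}\ge\xi\}$ fails. Otherwise it pays $0$.

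Challenges have nonnegative payoffs. So claiming $\eta$ is a best reply to $\nu$ if and only if $\nu(c_j=\eta)=1$ and $\nu(C_\xi)=1$ for every $\xi<\eta$.

The family that allows $t^\alpha$ to claim any $\eta\le\alpha$, and to name any ordinal, is justified. To justify the claim $\eta$, use the conjecture that each opponent of type $t^\xi$ claims $\xi$ and names $\eta$.

Conversely, no claim $\eta>\alpha$ is rationalizable for $t^\alpha$, since it would require $\nu(C_\alpha)=1$. For $\alpha=0$ this fails because the state is $s_0$. For $\alpha>0$ it fails by induction, because the opponents' rationalizable claims are below $\alpha$.

The types $t^\alpha$ therefore have pairwise different sets of rationalizable actions. There are more of these sets than types in $T_i$. □

**7. Construction of the finite type spaces.** It remains to prove Theorem 1. A type of the finite space will consist of two sets of actions: the rationalizable actions of some original type, and the actions that this type retains at some stage of the elimination. Its belief will point to types of an earlier stage. When stage $0$ is reached, the count starts again.

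PROOF OF THEOREM 1. Write $R$ for $R^G$ on $T$, and $Q^\alpha$ for the stages on $T$. For $t\in T_i$, put

$$f_i^\alpha(t):=(R_i(t),Q_i^\alpha(t)),\qquad f_i^\infty(t):=(R_i(t),R_i(t)).$$

Note that $f^\infty=f^\alpha$ for all large $\alpha$. Let $N_i$ be the set of all values of the maps $f_i^\alpha$. Each $n\in N_i$ is a pair $(C_i(n),D_i(n))$ with $C_i(n)\subseteq D_i(n)\subseteq A_i$. Hence $|N_i|\le3^{|A_i|}$. We regard $C$ and $D$ as families on $N$.

The *rank* of $n\in N_i$ is the least $\alpha$ such that $n=f_i^\alpha(t)$ for some $t\in T_i$. Choose such a type and call it $t_n$. The rank is not a limit ordinal, because a decreasing chain of finite sets attains its intersection. Define the belief of $n$ to be the image of $\beta_i(t_n)$ under

$$\begin{cases}\mathrm{id}_S\times f_{-i}^\gamma,&\text{if }n\text{ has rank }\gamma+1,\\ \mathrm{id}_S\times f_{-i}^\infty,&\text{if }n\text{ has rank }0.\end{cases}$$

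So a type of rank $\gamma+1$ is certain that its opponents have rank at most $\gamma$. A type of rank $0$ is certain that $C=D$ for its opponents.

Let $R'$ be rationalizability on $N$. We show that $R'=C$, which proves the theorem. Each step uses Remark 2(a).

*Step 1: $\mathrm{Br}(C)=C$, and hence $C\subseteq R'$.* The distribution of $(s,C_{-i})$ under the belief of $n$ is the distribution of $(s,R_{-i})$ under $\beta_i(t_n)$. Therefore

$$\mathrm{Br}(C)_i(n)=\mathrm{Br}(R)_i(t_n)=R_i(t_n)=C_i(n).$$

*Step 2: $R'\subseteq D$.* We use induction on the rank of $n$. If the rank is $0$, then $D_i(n)=A_i$. Let the rank be $\gamma+1$. By the induction hypothesis, $n$ is certain that $R'_{-i}\subseteq D_{-i}$. The distribution of $(s,D_{-i})$ under its belief is that of $(s,Q^\gamma_{-i})$ under $\beta_i(t_n)$. Therefore

$$R'_i(n)=\mathrm{Br}(R')_i(n)\subseteq\mathrm{Br}(D)_i(n)=\mathrm{Br}(Q^\gamma)_i(t_n)=Q_i^{\gamma+1}(t_n)=D_i(n).$$

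*Step 3: $R'\subseteq C$.* We use a second induction on the rank. If $n$ has rank $0$, it is certain that $D_{-i}=C_{-i}$. By Step 2, it is then certain that $R'_{-i}\subseteq C_{-i}$. If $n$ has positive rank, it is certain of the same inclusion by the induction hypothesis. In both cases Step 1 gives

$$R'_i(n)=\mathrm{Br}(R')_i(n)\subseteq\mathrm{Br}(C)_i(n)=C_i(n).\qquad\square$$

## APPENDIX

PROOF OF LEMMA 4. Arrange the players in a cycle. In $H$, each player $i$ chooses an action $a_i^l\in A_i^l$ for every $l$. For every $l$ he also names an action of his successor in $G_l$. Let $c_i^l\in A_i^l$ be the action named for $i$ by his predecessor. The payoff of $i$ is

$$\sum_l\Big(u_i^l(s,a_i^l,a_{-i}^l)+\varepsilon_l\,1\{a_i^l=c_i^l\}\Big).$$

It does not depend on the actions that he names himself. Let $\mathrm{pr}^l$ select the component $a_i^l$.

(b) Suppose that an action of $H$ is a $\delta$-best reply to an $R^{H,\delta}$-conjecture. A deviation in the component $a_i^l$ alone gains at most $\delta$, and it changes the bonus by at most $\varepsilon_l$. So $a_i^l$ is an $(\varepsilon_l+\delta)$-best reply in $G_l$ to the projected conjecture. Thus the family $\mathrm{pr}^l(R^{H,\delta})$ is $(\varepsilon_l+\delta)$-justified in $G_l$.

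(a) One inclusion is (b) with $\delta=0$. For the other, let $Q_i(t)$ consist of all actions of $H$ with $a_i^l\in R_i^{G_l,\varepsilon_l}(t)$ for all $l$, whatever actions are named. We show that $Q$ is justified.

Fix $a\in Q_i(t)$ and a mixed action $y$ in $H$, with marginals $y^l$ on $A_i^l$. Put $q_l:=1-y^l(a_i^l)$. In the maximum in (1), we may take $c_i^l=a_i^l$ and choose the profiles $a^l_{-i}$ separately for each $l$. So the integral in (1) is at least

$$\sum_l\Big(\int\max_{R_{-i}^{G_l,\varepsilon_l}(t_{-i})}v^l_{a_i^l,y^l}(s,\cdot)\,d\beta_i(t)+\varepsilon_lq_l\Big),$$

where $v^l$ refers to $G_l$. The measure $y^l$ is a mixture of the point mass at $a_i^l$ and some mixed action $y'$, with weight $q_l$ on $y'$. Hence $v^l_{a_i^l,y^l}=q_l\,v^l_{a_i^l,y'}$. By Lemma 3 for $G_l$, the $l$th integral is at least $-q_l\varepsilon_l$. The sum is therefore nonnegative, and $a\in\mathrm{Br}(Q)_i(t)$ by Lemma 3. □

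PROOF OF LEMMA 5. Let $H$ be the game of Lemma 4 for the pairs $(G_l,\varepsilon_l)$ of the test. Let $C$ be the set of pairs $(s,a_{-i})$ such that $s\in E$ and, for every $l$, the map $\mathrm{pr}^l$ sends the action of player $j_l$ to $a_l$. In $\Gamma$ the players play $H$, and in addition $i$ chooses $x\in\{0,1\}$ and receives the extra payoff $x\,(1_C(s,a_{-i})-p)$. No other payoff depends on $x$. Let $A^+$ be the set of actions with $x=1$.

(a) Put $Q_j:=R_j^H$ for $j\ne i$. Let $Q_i(t)$ be the set of best replies in $\Gamma$ to the $R^H$-conjectures of $t$. A pair $(a,x)$ is a best reply exactly when $a$ is a best reply in $H$ and $x$ is optimal in the bet. So deleting $x$ from the members of $Q_i(t)$ gives $R_i^H(t)$. By Lemma 3, $Q$ is justified for the other players as well. Hence $Q\subseteq R^\Gamma$.

By Lemma 4(a), we can select $a_{-i}\in R_{-i}^H(t_{-i})$ at each point $(s,t_{-i})$ in such a way that $(s,a_{-i})\in C$ on $\tau_0$. If $\beta_i(t)(\tau_0)\ge p$, the resulting conjecture gives probability at least $p$ to $C$. It therefore has a best reply with $x=1$, and this reply lies in $Q_i(t)$.

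(b) Deleting $x$ from $R^{\Gamma,\delta}$ gives a $\delta$-justified family in $H$, which is thus contained in $R^{H,\delta}$. Suppose that $(a,1)$ is a $\delta$-best reply to an $R^{\Gamma,\delta}$-conjecture $\nu$ of $t$. Comparison with $(a,0)$ gives $\nu(C)\ge p-\delta$. With $\nu$-probability $1$ we have $a_{-i}\in R_{-i}^{H,\delta}(t_{-i})$. By Lemma 4(b), $(s,a_{-i})\in C$ then implies $(s,t_{-i})\in\tau_\delta$. Hence $\beta_i(t)(\tau_\delta)\ge p-\delta$. □
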